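\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\D}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\fp}{fp}

\begin{document}

\begin{center}
{\Large\bf A finite DeWitt-Virasoro algebra and the\\[1mm]
ordering independent condition for its closure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

The DeWitt-Virasoro generators of the bosonic string have so far been defined only formally. We define them as finite, coordinate independent operators on loop space, for an arbitrary metric and $B$-field, and obtain an exact formula for their commutators. On multi-local wavefunctionals they represent two Witt algebras with no anomaly, in every background. On states with the short distance behaviour of the string vacuum, the anomaly at order $\alpha'^2$ consists of the central charge $D$ and the one-loop beta function $\beta_{\mu\nu}$. We then determine when the latter can be removed by redefining the generators. The redefinitions may be arbitrarily non-local, as long as they are smooth near point-like strings. The left-moving algebra can be closed if and only if $\beta_{\mu\nu}+2\nabla^+_\nu v^+_\mu=0$ for some one-form $v^+$, and the right-moving one if and only if $\beta_{\mu\nu}+2\nabla^-_\mu v^-_\nu=0$ for some $v^-$, where $\nabla^\pm$ are the connections with torsion. Together these are the tensor equations of generalized supergravity. The two conditions are independent: we exhibit a smooth Lorentzian background which satisfies only one of them.

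\tableofcontents

\section{Introduction and summary}
\label{s:intro}

In the hamiltonian approach to string theory, the field equations of a background should follow from closure of the quantum Virasoro constraints. The early calculations, such as \cite{early}, used an expansion around flat space or worldsheet supersymmetry. Mukhopadhyay \cite{pm} proposed a formulation that needs neither. He treated the string as a particle on loop space and ordered the generators by DeWitt's covariant prescription \cite{dewitt}. His result was a pair of Witt algebras with a Ricci term in the left-right commutator.

That computation, like its extension to tensor states \cite{pmtensor}, is formal. The traces over string modes diverge and no central charge appears. The relation to Friedan's beta function \cite{friedan} was left open. Moreover, the anomaly vanishes for pp-waves that do not solve Einstein's equations, so it does not determine the field equations. Finite hamiltonian constructions are known in other settings. A regulated laplacian acting on local functionals was studied for the sphere in \cite{mansfield}. Exact operator algebras exist in the chiral quantization \cite{chiral}, whose vacuum is not that of the ordinary string.

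Even a finite anomaly does not settle the matter, since it depends on the ordering. The invariant question is whether {\it some} ordering closes the algebra. At one loop the following is known. The equations with a dilaton \cite{callan} are sufficient, and scale invariance is a weaker requirement \cite{hull,pw}. Brandt, Troost and Van Proeyen \cite{btvp} computed the BRST cohomology on local functionals. They found that, when the target has isometries, the condition for cancelling the Weyl anomaly by local counterterms is more general than the dilaton equations. The issue returned with the generalized supergravity equations \cite{gse}. Counterterms for their solutions were constructed in \cite{ssy,fmssy,muck}. Their locality has been debated, and the review \cite{review} lists the conformal field theory description as outstanding. We know of no earlier necessary condition that remains valid once non-local counterterms are admitted. In the loop space formulation they are natural, because reordering string modes need not be a local operation.

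Our results are as follows.
\begin{enumerate}
\item Splitting points along the loop, with parallel transport between them, makes the DeWitt-Virasoro generators finite in any background $(G,B)$. Their commutators on $e^{iS/\alpha'}$ obey an exact formula (Theorem \ref{t:exact}). The term of order $\alpha'^2$ is the trace of a commutator of two operators built from the Hessian of $S$.

\item On multi-local wavefunctionals the anomaly vanishes for every background and every value of $\alpha'$. Thus the Ricci term of \cite{pm} is absent from the finite theory. The field equations arise only when the short distance behaviour of the state is specified.

\item For positive frequency states this behaviour is fixed by the Hamilton-Jacobi equation. It yields the central charge $D$ and the one-loop beta function, with no weak field expansion (Theorem \ref{t:hadamard}). The beta function occurs in all three commutators.

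\item We find the necessary and sufficient condition for each chiral algebra to close (Theorem \ref{t:closure}). We allow arbitrary smooth non-local counterterms, and we also allow the structure constants to be deformed. Neither freedom enlarges the set of consistent backgrounds. Whenever closure is possible, an explicit local counterterm achieves it.

\item One chiral algebra can close while the other cannot (sec.~\ref{ss:null}).
\end{enumerate}
The beta function in item 3 is the known one. For both chiralities together, the sufficiency in item 4 is a hamiltonian counterpart of \cite{btvp,ssy,fmssy}. What goes beyond that work is the exact operator formula, the necessity without any assumption of locality, and the separation of the two chiralities.

Several tools are borrowed. The trace of a commutator of pseudodifferential operators is the cocycle of \cite{radul}. It was applied to current algebra anomalies in \cite{mickelsson} and to the geometry of loop groups in \cite{paycha}. Solving a Riccati equation for a symbol is standard for Dirichlet-to-Neumann maps \cite{lee}. We derive what we need of both.

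Items 1 and 2 are exact. Items 3--5 concern the order $\alpha'^2$ in the commutators, which is one loop in the sigma model. We do not evaluate the two-loop term in general, and we do not construct an inner product on wavefunctionals.

Secs.~\ref{s:loop} and \ref{s:gen} define the trace and the generators. The algebra is stated in sec.~\ref{s:alg} and the closure condition in sec.~\ref{s:closure}. Examples follow in sec.~\ref{s:special}. The proofs are in the appendices.

\section{Loop space and a covariant trace}
\label{s:loop}

Let $M$ be a $D$-dimensional manifold with a smooth metric $G$ of any signature and a two-form $B$, and let $H=dB$. Our conventions are $R(y,z)=[\nabla_y,\nabla_z]-\nabla_{[y,z]}$ and $R_{\mu\nu}y^\mu z^\nu=\tr[\eta\mapsto R(\eta,y)z]$, together with
\begin{equation}
(H_yz)^\mu=H^\mu{}_{\nu\rho}y^\nu z^\rho ,\qquad
H^2_{\mu\nu}=H_{\mu\rho\kappa}H_\nu{}^{\rho\kappa},\qquad
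\nabla^\pm_y=\nabla_y\pm\tfrac12H_y .
\end{equation}
The matrix $H_y$ is antisymmetric and $\tr H_yH_z=-H^2(y,z)$. We write $\oint=\int_0^{2\pi}d\s/2\pi$, and a prime denotes $\del_\s$.

The infinite-dimensional spacetime of \cite{pm} is the space of smooth loops $X(\s)$, with metric $\langle\eta,\zeta\rangle=\oint G(\eta,\zeta)$. We extend this metric complex bilinearly and use it to define gradients and transposes. Its connection and curvature act pointwise in $\s$. If $\D$ is the covariant derivative along the loop, then
\begin{equation}
\nabla_\eta X'=\D\eta,\qquad [\nabla_\eta,\D]=R(\eta,X') .
\label{loopid}
\end{equation}

Let $Q$ act on vector fields along $X$, with a kernel $Q(\s_1,\s_2)$ that is continuous off the diagonal. Let $U$ be parallel transport along the short arc of the loop. We define
\begin{equation}
t_\eps(Q)=\oint\tr\big[U(\s,\s+\eps)\,Q(\s+\eps,\s)\big],\qquad
\Tr Q=\fp_{\eps\to0^+}\tfrac12\big[t_\eps(Q)+t_{-\eps}(Q)\big].
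\label{Tr}
\end{equation}
The finite part $\fp$ is defined when the expression is a finite sum of terms $\eps^{-j}\log^l\eps$, with $j,l\geq0$, plus $o(1)$. It is the constant term. The definition uses no coordinates on $M$. It gives the ordinary trace for a smooth kernel, and it gives zero for a differential operator.

The trace exists for every classical pseudodifferential operator of integer order. We always compute (left) symbols in a frame parallel along the loop, so that $\D$ has symbol $ik$. We write
\begin{equation}
q(\s,k)\sim\sum_jq^\pm_j(\s)\,k^j\quad(k\to\pm\infty),\qquad
r_j(Q)=\oint\tr(q^+_j-q^-_j).
\end{equation}
The trace is not cyclic. For $A_1,A_2$ of order at most one, appendix \ref{a:trace} shows that
\begin{equation}
\Tr[A_1,A_2]=-i\,r_0\big(A_1A_2^{(1)}\big)+\tfrac12\,r_1\big(A_1A_2^{(2)}\big)+\tfrac i3\,r_2\big(A_1A_2^{(3)}\big),
\label{cocycle}
\end{equation}
where $A^{(l)}=({\rm ad}\,\D)^lA$.

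\section{Finite DeWitt-Virasoro generators}
\label{s:gen}

The lagrangian is $\oint[\frac12(\dot X^2-X'^2)-B(\dot X,X')]$. We use the kinetic momentum $P=\dot X$ and put $u_\pm=\frac12(P\pm X')$. A parameter is a pair of functions $a=(f_+,f_-)$ on the circle, with lapse and shift
\begin{equation}
N_a=\tfrac12(f_++f_-),\qquad s_a=\tfrac12(f_+-f_-).
\end{equation}
The classical generators are
\begin{equation}
T_a=\oint\big(f_+u_+^2+f_-u_-^2\big)=\oint\Big[\tfrac12N_a(P^2+X'^2)+s_aP\cdot X'\Big].
\end{equation}
The right-moving $L_m$ of \cite{pm} corresponds to $a=(0,e^{-im\s})$, and the left-moving $\tilde L_m$ to $a=(e^{im\s},0)$. For $b=(g_+,g_-)$ one has $\{T_a,T_b\}=T_{[a,b]}$, where
\begin{equation}
[a,b]_\pm=\pm(f_\pm g'_\pm-g_\pm f'_\pm),\qquad
N_{[a,b]}=s_aN_b'-N_bs_a'-(a\leftrightarrow b).
\label{bracket}
\end{equation}
Hamilton's equations for $\delta_a=\{\,\cdot\,,T_a\}$ are
\begin{equation}
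\delta_aX=\xi_a\equiv N_aP+s_aX',\qquad
\nabla_{\delta_a}P=\D(N_aX'+s_aP)+N_aH_{X'}P .
\end{equation}
Combining them with $\nabla_{\delta_a}X'=\D\xi_a$ gives the chiral form
\begin{equation}
\nabla^\pm_{\delta_a}u_\pm=\pm\D^\pm(f_\pm u_\pm),\qquad \D^\pm=\D\pm\tfrac12H_{X'} .
\label{chiraleom}
\end{equation}

On scalar wavefunctionals $\hat P=-i\alpha'\grad+\theta$, where $\theta^\mu=B^\mu{}_\nu X'^\nu$. DeWitt's ordering replaces the kinetic term by a Laplace-Beltrami operator, and we define its trace by (\ref{Tr}):
\begin{align}
\Delta_a\Psi&=\Tr(N_a\Hess\Psi),\qquad \Hess=\nabla\grad ,\\
\hat T_a\Psi&=-\frac{\alpha'^2}{2}\Delta_a\Psi-i\alpha'\langle N_a\theta+s_aX',\grad\Psi\rangle
+\tfrac12\oint N_a(\theta^2+X'^2)\,\Psi .
\label{That}
\end{align}
The symmetric ordering of the first order term used in \cite{pm} would add a multiple of $\Tr\nabla(N_a\theta+s_aX')$. This is the trace of a differential operator, so it vanishes.

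The domain of $\hat T_a$ consists of the smooth functionals, on an open set of loops, which have a smooth gradient and for which these traces exist. It is an algebra, and
\begin{equation}
\Delta_a(F_1F_2)=F_1\Delta_aF_2+F_2\Delta_aF_1+2\langle\grad F_1,N_a\grad F_2\rangle .
\label{leibniz}
\end{equation}

\section{DeWitt-Virasoro algebra}
\label{s:alg}

\subsection{The exact commutator}

We call a smooth complex functional $S$ {\it admissible} if it has a smooth gradient and $\Hess S$ is a classical pseudodifferential operator of order at most one, depending smoothly on the loop. We also admit local functionals $\oint\phi(\s,X,X',\dots,X^{(r)})$, whose Hessians are differential operators. To $S$ we associate
\begin{equation}
P=\grad S+\theta,\qquad \Gamma=\nabla P,\qquad M_a=\nabla\xi_a=N_a\Gamma+s_a\D .
\end{equation}

\begin{theorem}\label{t:exact}
Let $S$ be admissible, with $\Delta_aS$ and $\Delta_bS$ in the domain. Then, for any background and any $\alpha'$,
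\begin{equation}
\Big([\hat T_a,\hat T_b]-i\alpha'\hat T_{[a,b]}\Big)e^{iS/\alpha'}
=\Big(-\frac{\alpha'^2}{2}\Tr[M_a,M_b]+\frac{i\alpha'^3}{4}[\Delta_a,\Delta_b]S\Big)e^{iS/\alpha'} .
\label{exact}
\end{equation}
\end{theorem}
The proof is in appendix \ref{a:exact}. The hypothesis on $\Delta_aS$ and $\Delta_bS$ is needed only to define the last term. The coefficient of $\alpha'^2$ exists for every admissible $S$, and by (\ref{cocycle}) it depends only on the symbol of $\Gamma$.

Suppose that $S$ is local. Then $\Delta_aS=0$ and $M_a$ is a differential operator, so the right side of (\ref{exact}) vanishes. Also $\hat T_ae^{iS/\alpha'}=T_a(X,P(X))\,e^{iS/\alpha'}$, and the prefactor is again local. Now replace $S$ by $S+\sum_j\lambda_jF_j$, with $F_j$ local, and differentiate in the $\lambda_j$. This gives:

\medskip
\noindent{\bf Corollary.} {\it The span of the functionals $F_1\cdots F_r\,e^{iS/\alpha'}$, with $F_j$ and $S$ local, is invariant under all $\hat T_a$. On it $[\hat T_a,\hat T_b]=i\alpha'\hat T_{[a,b]}$ holds exactly, for every background.}
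\medskip

This realizes the centreless algebra of \cite{pm} by finite operators, and Ricci-flatness is not required.\footnote{On these states (\ref{Tr}) amounts to the familiar rule $\delta(0)=0$ \cite{dewitt67}. Appendix \ref{a:exact} shows that the explicit Ricci terms of our calculation would cancel for any value of $\delta(0)$.}

\subsection{Central charge and beta function}

The string vacuum is not multi-local: in flat space its $\Gamma$ has the symbol $i|k|$. To describe the analogue in a curved background, put
\begin{equation}
\beta_{\mu\nu}=R_{\mu\nu}-\tfrac14H^2_{\mu\nu}-\tfrac12\nabla^\rho H_{\rho\mu\nu},\qquad
\cO=\beta_{\mu\nu}u_+^\mu u_-^\nu .
\end{equation}
The symmetric and antisymmetric parts of $\alpha'\beta$ are the one-loop beta functions of $G$ and $B$ \cite{friedan,callan}. We say that $S$ is {\it Hadamard} at the loop $X$ if $\Gamma$ has order one there and its symbol $\sum_j\gamma^\pm_jk^j$ obeys
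\begin{equation}
\gamma_1^\pm=\pm i,\qquad \gamma_0^\pm=\mp H_{u_\mp},\qquad \tr\gamma_{-1}^\pm=\pm2i\,\cO .
\label{hadamard}
\end{equation}
Part (i) of the next theorem shows that these conditions are forced by the dynamics.

\begin{theorem}\label{t:hadamard}
(i) Let $S_\tau$ be a smooth family of admissible functionals, with $\Gamma$ of order one, which solves the Hamilton-Jacobi equation $\del_\tau S+\frac12\oint(P^2+X'^2)=0$. Suppose that high modes are damped, in the sense that the eigenvalues of the principal symbol of $\Gamma$ have positive imaginary part. Then $S_\tau$ is Hadamard at every loop.

(ii) At any loop where $S$ is Hadamard, $\Tr[M_a,M_b]=2i\,\omega(a,b)$, with
\begin{align}
\omega(a,b)={}&\frac{D}{12}\oint(f_+g_+'''-f_-g_-''')+2\oint(N_as_b'-N_bs_a')\,\cO\nonumber\\
&-\frac14\oint(N_aN_b'-N_bN_a')\,H^2(P,X') .
\label{omega}
\end{align}

(iii) For every point $(X_0,P_0)$ of phase space there is an admissible $S$ which is Hadamard at $X_0$, has $P(X_0)=P_0$, and satisfies $\Delta_a\Delta_bS=0$.
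\end{theorem}
The proof is in appendix \ref{a:hadamard}. The anomaly at order $\alpha'^2$ is therefore the phase space function $-i\alpha'^2\omega$, the same for all Hadamard states. For the states in (iii) this is the whole anomaly at $X_0$.

We show below that the last term of (\ref{omega}) is removed by adding the potential $-\frac{\alpha'}{8}\oint N_aH^2(X',X')$ to $\hat T_a$. With this addition, and with $\cO_m=\oint e^{im\s}\cO$, the algebra on Hadamard states through order $\alpha'^2$ is
\begin{align}
[\hat L_m,\hat L_n]&=(m-n)\alpha'\hat L_{m+n}+\frac{\alpha'^2D}{12}m^3\delta_{m+n,0}-\frac{\alpha'^2}{2}(m-n)\,\cO_{-m-n},\nonumber\\
[\hat{\tilde L}_m,\hat{\tilde L}_n]&=(m-n)\alpha'\hat{\tilde L}_{m+n}+\frac{\alpha'^2D}{12}m^3\delta_{m+n,0}-\frac{\alpha'^2}{2}(m-n)\,\cO_{m+n},\label{modes}\\
[\hat L_m,\hat{\tilde L}_n]&=-\frac{\alpha'^2}{2}(m-n)\,\cO_{n-m}.\nonumber
\end{align}

\section{Condition for closure}
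\label{s:closure}

A change of ordering replaces $\hat T_a$ by $\hat T_a+\alpha'\hat C_a$. At order $\alpha'^2$ only the classical limit $C_a(X,P)$ matters, and it enters through Poisson brackets. It changes $\omega$ into $\omega+\dd C$, where
\begin{equation}
\dd C(a,b)=\delta_aC_b-\delta_bC_a+C_{[a,b]} .
\label{dC}
\end{equation}
By a {\it counterterm} we mean any linear assignment $a\mapsto C_a$ of smooth functions on a neighbourhood of the point-like strings, that is, of the configurations with $X$ constant and $P=0$. We do not assume locality, covariance or polynomial dependence.

We say that the left-moving sector {\it closes} if there is a counterterm such that, for all $a,b$ with $f_-=g_-=0$,
\begin{equation}
(\omega+\dd C)(a,b)=z(a,b)+T_{c(a,b)} .
\label{closes}
\end{equation}
Here $z(a,b)$ is a number, and the parameter $c(a,b)$ may depend smoothly on $(X,P)$. So we ask only that the constraints stay first class up to a central term. The definition for the right-moving sector is the same, with $f_+=g_+=0$.

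\begin{theorem}\label{t:closure}
The left-moving sector closes if and only if there is a smooth one-form $v^+$ on $M$ with
\begin{equation}
\beta_{\mu\nu}+2\nabla^+_\nu v^+_\mu=0 .
\label{left}
\end{equation}
The right-moving sector closes if and only if there is a smooth one-form $v^-$ with
\begin{equation}
\beta_{\mu\nu}+2\nabla^-_\mu v^-_\nu=0 .
\label{right}
\end{equation}
A sector that closes has central charge $D$ at this order, whatever the counterterm. If both equations hold, the local counterterm
\begin{equation}
C_a=\oint\Big[f_+'\,v^+(u_+)-f_-'\,v^-(u_-)-\tfrac18N_aH^2(X',X')\Big]
\label{local}
\end{equation}
gives two commuting Virasoro algebras through order $\alpha'^2$. If only one holds, (\ref{local}) restricted to that sector gives one Virasoro algebra.
\end{theorem}
The proof is in appendix \ref{a:closure}. The one-form $v^+$ is read off from the first derivatives of the counterterm at point-like strings.

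To compare with known equations, write $v^\pm=Z\mp I$. The difference and the sum of (\ref{left}) and (\ref{right}) are equivalent to
\begin{gather}
\nabla_\mu I_\nu+\nabla_\nu I_\mu=0,\qquad \del_\mu Z_\nu-\del_\nu Z_\mu+H_{\mu\nu\rho}I^\rho=0,\nonumber\\
\beta_{\mu\nu}+\nabla_\mu Z_\nu+\nabla_\nu Z_\mu+H_{\mu\nu\rho}Z^\rho+\del_\mu I_\nu-\del_\nu I_\mu=0 .
\end{gather}
These are the tensor equations of generalized supergravity without R-R fields \cite{gse,fmssy}.\footnote{Its scalar conditions, namely $I\cdot Z=0$ and the dilaton equation, are not tested at this order.} For $I=0$ and $Z=d\Phi$ they are the equations of \cite{callan}, and the first two terms of (\ref{local}) are the dilaton improvement of the stress tensor.

One-loop scale invariance is the condition \cite{hull,pw}
\begin{equation}
\beta_{\mu\nu}=\nabla_\mu V_\nu+\nabla_\nu V_\mu+H_{\mu\nu\rho}V^\rho+\del_\mu\lambda_\nu-\del_\nu\lambda_\mu
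\label{scale}
\end{equation}
for some $V$ and $\lambda$. Equation (\ref{left}) is the case $\lambda=-V$, and (\ref{right}) is the case $\lambda=V$. For compact Riemannian $M$ it is known that (\ref{scale}) implies the existence of a dilaton $\Phi$ solving the equations of \cite{callan}, and that it implies Ricci-flatness when $H=0$ (see \cite{pw}, secs.~1 and 2.4). Hence for such $M$ with $H=0$, {\it some ordering closes one chiral algebra if and only if $R_{\mu\nu}=0$.}

Smoothness at point-like strings cannot be dropped from Theorem \ref{t:closure}. On the open set where $u_+^2u_-^2$ vanishes nowhere on the loop, the expression
\begin{equation}
C_a=\tfrac12\oint N_a\,\cO\log|u_+^2u_-^2|
\label{singular}
\end{equation}
cancels the $\cO$ term of (\ref{omega}) in {\it every} background. It uses a composite Liouville field, in the manner of \cite{ps}. Cancellation by singular counterterms therefore imposes no field equation.

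\section{Flat, pp-wave and chiral null backgrounds}
\label{s:special}

\subsection{Flat background}

The vacuum has $S=\frac i2\langle X,|\del_\s|X\rangle$. Since $\sum_k|k|e^{ik\eps}=-1/(2\sin^2\frac\eps2)$, we find $\Tr|\del_\s|=-D/6$. Equation (\ref{That}) then gives $\hat L_0=\hat{\tilde L}_0=-\alpha'D/24$ on the vacuum. Subtracting this Casimir energy turns $m^3$ in (\ref{modes}) into $m^3-m$. No separate normal ordering is needed to produce the central term.

\subsection{pp-waves}

Take $ds^2=2\,dt\,dz+K(\vec x)\,dt^2+d\vec x^{\,2}$ and $B=0$, as in \cite{pm}. The only non-zero component of $\beta$ is $\beta_{tt}=-\frac12\vec\del^{\,2}K$. The anomaly in (\ref{modes}) is thus non-zero unless $K$ is harmonic, whereas the formal anomaly of \cite{pm} vanishes for all $K$.

Let us solve (\ref{left}). The Christoffel symbols are $\Gamma^I_{tt}=-\frac12\del_IK$ and $\Gamma^z_{tI}=\frac12\del_IK$. The components other than $tt$ say that $v_z$ is constant, that $v_I=v_I(t)$, that $\del_zv_t=0$, and that
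\begin{equation}
\dot v_I=\del_Iv_t=\tfrac12v_z\del_IK .
\end{equation}
If $K$ is not affine, this forces $v_z=0$, $v_I$ constant and $v_t=v_t(t)$. The $tt$ component is then solvable exactly when
\begin{equation}
\vec\del^{\,2}K-2\,\vec v\cdot\vec\del K=\hbox{constant}
\label{ppcond}
\end{equation}
for a constant vector $\vec v$. Equation (\ref{right}) gives the same condition.

The profile $K=\cos x^1$ violates (\ref{ppcond}), although it satisfies (\ref{scale}) with $V=\frac14(t\del_t-z\del_z)$. This background is scale invariant at one loop, but no counterterm, local or not, gives it a Virasoro algebra.

\subsection{A background with one Virasoro algebra}
\label{ss:null}

Consider the following member of the chiral null family \cite{ht}:
\begin{equation}
ds^2=2\,dt\,(dz+\tfrac12x^2dy)+dx^2+dy^2,\qquad B=\tfrac12x^2\,dt\wedge dy .
\end{equation}
Up to index symmetries, the non-zero components that enter $\beta$ are
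\begin{equation}
R_{tt}=\tfrac12x^2,\qquad R_{ty}=-\tfrac12,\qquad H^2_{tt}=2x^2,\qquad \nabla^\rho H_{\rho ty}=1 .
\end{equation}
Hence $\beta_{ty}=-1$, and all other components vanish, including $\beta_{yt}$. The form $dt$ is parallel for $\nabla^+$, so $v^+=\frac12y\,dt$ solves (\ref{left}).

Now let $w$ be the vector dual to $v^-$, let $I,J\in\{x,y\}$, and put $F_{xy}=-F_{yx}=x$. The only Christoffel symbols with an upper index $I$ are $\Gamma^I_{tJ}=\Gamma^I_{Jt}=-\frac12F_{IJ}$, and $H^I{}_{tJ}=F_{IJ}$. Therefore $\nabla^-_\mu w^I=\del_\mu w^I-\delta^t_\mu F_{IJ}w^J$. Equation (\ref{right}) requires $w^I=w^I(t)$ and
\begin{equation}
\dot w^x-x\,w^y=0,\qquad \dot w^y+x\,w^x=\tfrac12 .
\end{equation}
The coefficients of $x$ give $w^x=w^y=0$, which contradicts the second equation. By Theorem \ref{t:closure}, this background has a left-moving Virasoro algebra at one loop, and no counterterm gives it a right-moving one. The same argument applies after adding flat directions, for instance to reach $D=26$.

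\appendix

\section{Trace of a commutator}
\label{a:trace}

In a parallel frame, $Q(\s,\s-\eps)=\int dk\,e^{ik\eps}q(\s,k)$ up to a smooth function. For $j\geq0$ and $\eps\neq0$,
\begin{equation}
\int_0^\infty dk\,k^je^{ik\eps}=-\int_{-\infty}^0dk\,k^je^{ik\eps}=j!\,(i/\eps)^{j+1}
\end{equation}
as distributions. Symbols of order $-2$ give continuous kernels. Hence
\begin{equation}
t_\eps(Q)=\sum_{j\geq0}j!\Big(\frac i\eps\Big)^{j+1}r_j(Q)-r_{-1}(Q)\log|\eps|+\varrho(\eps),
\label{expansion}
\end{equation}
where $\varrho$ has one-sided limits at zero. This proves that $\Tr Q$ exists. For a smooth family of operators the expansion is locally uniform and can be differentiated in the parameters.

Let $A_{2,\eps}=e^{\eps\D}A_2e^{-\eps\D}$, which has the kernel $A_2(\s_1+\eps,\s_2+\eps)$. Suppressing the parallel transports,
\begin{equation}
t_\eps(A_2A_1)=\oint\!\!\oint\tr A_2(\s_1+\eps,\s_2)A_1(\s_2,\s_1)=t_\eps(A_1A_{2,\eps}).
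\end{equation}
The second equality is the shift $\s_2\to\s_2+\eps$. The product of kernels is defined because their singular supports are disjoint for small $\eps\neq0$.

Now $A_{2,\eps}$ is a smooth family of operators of order at most one, with Taylor coefficients $A_2^{(l)}/l!$. By (\ref{expansion}), $t_\eps$ is $O(\eps^{-3})$ on operators of order two. Therefore
\begin{equation}
t_\eps([A_1,A_2])=-\sum_{l=1}^3\frac{\eps^l}{l!}\,t_\eps\big(A_1A_2^{(l)}\big)+O(\eps).
\end{equation}
The constant term is $-\sum_l(i^l/l)\,r_{l-1}(A_1A_2^{(l)})$, which is (\ref{cocycle}).

\section{Derivation of the exact algebra}
\label{a:exact}

Let $h_a(X)=T_a(X,P(X))$. From (\ref{That}) and (\ref{leibniz}),
\begin{equation}
e^{-iS/\alpha'}\,\hat T_a\,e^{iS/\alpha'}=h_a-i\alpha'\big(\xi_a+\tfrac12\Delta_aS\big)-\frac{\alpha'^2}{2}\Delta_a ,
\end{equation}
where $\xi_a$ acts as a derivation. Apply the commutator of two such operators to the constant $1$. The term of order $\alpha'$ is $-i\alpha'(\xi_ah_b-\xi_bh_a)=i\alpha'h_{[a,b]}$, by the classical algebra. The left side of (\ref{exact}) is thus $e^{iS/\alpha'}$ times
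\begin{equation}
-\frac{\alpha'^2}{2}\big(E_{ab}-E_{ba}+\Delta_{[a,b]}S\big)+\frac{i\alpha'^3}{4}[\Delta_a,\Delta_b]S,\qquad
E_{ab}=\xi_a\Delta_bS-\Delta_bh_a .
\label{Eab}
\end{equation}
We must show that the first bracket equals $\Tr[M_a,M_b]$. For local $S$ both vanish, so we may take $\Gamma$ of order at most one.

\paragraph{The Hessian of $h_a$.}
As a one-form on loop space, $\theta$ has exterior derivative $d\theta(\eta,\zeta)=\oint H(\eta,\zeta,X')$. Hence $\Gamma-\Gamma^T=H_{X'}$. Varying $h_a$ then gives
\begin{equation}
\grad h_a=\Gamma^T\xi_a-\D(N_aX'+s_aP)=\Gamma\xi_a-N_aH_{X'}P-\D(N_aX'+s_aP).
\end{equation}
Differentiate again, using (\ref{loopid}) and $(\nabla_\eta\Gamma)\xi=(\nabla_\xi\Gamma)\eta+R(\eta,\xi)P$. The two terms $s_aR(\eta,X')P$ cancel, and we get
\begin{align}
\Hess h_a&=\nabla_{\xi_a}\Gamma+\Gamma M_a-\D(N_a\D+s_a\Gamma)-N_a\big(H_{X'}\Gamma-H_P\D+W\big),\label{hess}\\
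W\eta&=R(\eta,X')X'-R(\eta,P)P+(\nabla_\eta H)_{X'}P .
\end{align}

\paragraph{The derivative of the trace.}
The operator $\Gamma-\Hess S$ is differential, so $\Delta_bS=\Tr(N_b\Gamma)$. When we differentiate this we must also vary the parallel transport in (\ref{Tr}):
\begin{equation}
\xi_a\Delta_bS=\Tr(N_b\nabla_{\xi_a}\Gamma)+\rho_{ab}.
\label{vartrace}
\end{equation}
The variation of $U$ is the integral of $R(\xi_a,X')=N_aR(P,X')$ over the arc. Up to an overall sign, $\rho_{ab}$ is therefore the symmetrized finite part of
\begin{equation}
\oint\int_\s^{\s+\eps}d\s_1\,N_b(\s+\eps)N_a(\s_1)\,\tr\big[R(P,X')(\s_1)\,\Gamma(\s+\eps,\s)\big].
\end{equation}
Off the diagonal $\Gamma(\s_1,\s_2)^T=\Gamma(\s_2,\s_1)$, so the coefficient of $\eps^{-2}$ in this kernel is a symmetric matrix. Since $R(P,X')$ is antisymmetric, the trace is $O(\eps^{-1})$. The inner integral supplies one power of $\eps$, and antisymmetrizing in $a,b$ supplies another. Hence $\rho_{ab}=\rho_{ba}$.

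\paragraph{The result.}
Subtract $\Tr(N_b\Hess h_a)$ from (\ref{vartrace}) and drop differential operators:
\begin{equation}
E_{ab}=\Tr\big(N_b\D s_a\Gamma-N_b\Gamma M_a\big)+\Tr\big(N_aN_bH_{X'}\Gamma\big)+\rho_{ab}.
\end{equation}
The last two terms are symmetric in $a,b$. So is the dropped term $N_aN_bW$, whose formal trace would be $\delta(0)$ times Ricci and $\nabla H$ terms. On the other hand, up to a differential operator,
\begin{equation}
[M_a,M_b]=s_a\D N_b\Gamma-N_b\Gamma M_a-(a\leftrightarrow b).
\end{equation}
We have $s_a\D N_b-N_b\D s_a=s_aN_b'-N_bs_a'$. With (\ref{bracket}) this gives
\begin{equation}
\Tr[M_a,M_b]=E_{ab}-E_{ba}+\Tr(N_{[a,b]}\Gamma).
\end{equation}
Substituting in (\ref{Eab}) proves Theorem \ref{t:exact}.

\section{The anomaly on Hadamard states}
\label{a:hadamard}

In this appendix $\ve=\pm$ is the sign of $k$, and $\gamma_j$ stands for $\gamma_j^\ve$.

\paragraph{Proof of Theorem \ref{t:hadamard}(i).}
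Take the Hessian of the Hamilton-Jacobi equation and use (\ref{hess}) with $N=1$, $s=0$. With $\nabla_\tau=\del_\tau+\nabla_P$ this is the Riccati equation
\begin{equation}
\nabla_\tau\Gamma=-\Gamma^2+\D^2+H_{X'}\Gamma-H_P\D+W .
\label{riccati}
\end{equation}
Symbols compose as $q_1q_2-i\,\del_kq_1\,\del_\s q_2+\cdots$. At order $k^2$ we find $\gamma_1^2=-1$. Thus $\gamma_1$ is diagonalizable with eigenvalues $\pm i$, and the damping condition gives $\gamma_1=i\ve$.

For $\ve k\to\infty$, then, $\Gamma$ equals $\ve\D$ plus an operator of order zero. By (\ref{loopid}), $\nabla_\tau\Gamma$ has order zero, with leading symbol $\ve R(P,X')+\nabla_\tau\gamma_0$. The orders $k^1$ and $k^0$ of (\ref{riccati}) read
\begin{align}
0&=-2i\ve\gamma_0+i\ve H_{X'}-iH_P ,\\
\ve R(P,X')+\nabla_\tau\gamma_0&=-2i\ve\gamma_{-1}-\ve\gamma_0'+(H_{X'}-\gamma_0)\gamma_0+W .
\label{order0}
\end{align}
The first equation gives $\gamma_0=\frac12(H_{X'}-\ve H_P)$, which is the value in (\ref{hadamard}) and is traceless. Using $P=u_++u_-$ and $X'=u_+-u_-$,
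\begin{equation}
\tr\big[(H_{X'}-\gamma_0)\gamma_0\big]=H^2(u_+,u_-),\qquad
\tr W=\big(-4R_{\mu\nu}+2\nabla^\rho H_{\rho\mu\nu}\big)u_+^\mu u_-^\nu .
\end{equation}
These add up to $-4\cO$. The trace of (\ref{order0}) is therefore $2i\ve\tr\gamma_{-1}=-4\cO$, which is the last condition in (\ref{hadamard}).

\paragraph{Proof of (ii).}
Up to $O(k^{-2})$, the symbol of $M_a$ is $ik\phi_a+p_a+q_a/k$, where
\begin{equation}
\phi_a=s_a+\ve N_a=\ve f_\ve,\qquad p_a=N_a\gamma_0,\qquad q_a=N_a\gamma_{-1}.
\end{equation}
Since $\tr p_a=\tr p_b=0$, the trace of the symbol of $M_aM_b^{(l)}$ is
\begin{equation}
-D\,\phi_a\phi_b^{(l)}k^2+iD\,\phi_a\phi_b^{(l+1)}k+\tr\big(p_ap_b^{(l)}+i\phi_aq_b^{(l)}+iq_a\phi_b^{(l)}\big)+O(k^{-1}).
\end{equation}
Insert this in (\ref{cocycle}) and integrate by parts:
\begin{equation}
\Tr[M_a,M_b]=\sum_\ve\ve\oint\Big[\frac{iD}{6}\phi_a\phi_b'''+(N_a\phi_b'-N_b\phi_a')\tr\gamma_{-1}
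-\frac i2(N_aN_b'-N_bN_a')\tr\gamma_0^2\Big].
\end{equation}
By (\ref{hadamard}), $\ve\tr\gamma_{-1}=2i\cO$ and $\sum_\ve\ve\tr\gamma_0^2=H^2(P,X')$. Also $\sum_\ve\phi_a=2s_a$. The three terms are then $2i$ times the three terms of (\ref{omega}).

\paragraph{Proof of (iii).}
On the loop $X_0$ choose an operator with symbol
\begin{equation}
i|k|-\tfrac12\,{\rm sgn}(k)\,H_{P_0}+\frac{2i\,\cO}{D|k|}+O(k^{-2}),
\end{equation}
where $\cO$ is evaluated at $(X_0,P_0)$. Transposition preserves this symbol to the order shown, so we may take the operator to be symmetric. Call it $\Gamma_s$. Then $Q=\Gamma_s+\frac12H_{X_0'}-\nabla\theta$ is also symmetric. Put $y(\s)=\exp^{-1}_{X_0(\s)}X(\s)$ and
\begin{equation}
S=\langle P_0-\theta(X_0),y\rangle+\tfrac12\langle y,Qy\rangle .
\end{equation}
At $X_0$ we have $P=P_0$ and $\Gamma=\Gamma_s+\frac12H_{X_0'}$, so (\ref{hadamard}) holds.

At a nearby loop, $\Hess S$ is $j^TQj$ plus a multiplication operator, where $j(\s)=\del y(\s)/\del X(\s)$ depends only on $\s$ and $X(\s)$. Hence $S$ is admissible. The operator $Q$ does not depend on $X$, so the finite part in (\ref{Tr}) depends on $X$ only through the Taylor coefficients of $j$ and $U$ up to order $\eps^2$. Thus $\Delta_bS$ is a local functional, and $\Delta_a\Delta_bS=0$.

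\section{Derivation of the closure condition}
\label{a:closure}

\subsection{Sufficiency}

Suppose that a density $Y$ transforms as
\begin{equation}
\delta_aY=s_aY'+2s_a'Y+N_aY_0+N_a'Y_1+s_a'Y_2 .
\end{equation}
Then (\ref{bracket}) and (\ref{dC}) give, for $C_a=\oint N_aY$,
\begin{equation}
\dd C(a,b)=-\oint\big[(N_aN_b'-N_bN_a')Y_1+(N_as_b'-N_bs_a')Y_2\big].
\end{equation}
For $Y=-\frac18H^2(X',X')$ we have $Y_1=-\frac14H^2(P,X')$ and $Y_2=0$. This cancels the last term of (\ref{omega}). For $Y=\frac12\cO\log|u_+^2u_-^2|$, equation (\ref{chiraleom}) gives $Y_1=0$ and $Y_2=2\cO$. This proves the statement about (\ref{singular}).

Next let $j_\pm=v^\pm(u_\pm)$. Since $\xi_a\mp f_\pm X'=2N_au_\mp$, equation (\ref{chiraleom}) gives
\begin{equation}
\delta_aj_\pm=\pm(f_\pm j_\pm)'+2N_a(\nabla^\pm_{u_\mp}v^\pm)(u_\pm)=\pm(f_\pm j_\pm)'-N_a\cO .
\end{equation}
The last step uses (\ref{left}) or (\ref{right}). For $C_a=\oint(f_+'j_+-f_-'j_-)$ we obtain
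\begin{align}
\delta_aC_b&=-\oint\big(f_+g_+''j_++f_-g_-''j_-+2N_as_b'\cO\big),\\
C_{[a,b]}&=\sum_\pm\oint(f_\pm g_\pm''-g_\pm f_\pm'')\,j_\pm .
\end{align}
Hence $\dd C=-2\oint(N_as_b'-N_bs_a')\cO$. With the counterterm (\ref{local}), only the central term of (\ref{omega}) remains. If $f_-=g_-=0$, the calculation uses only $v^+$, and similarly for the other sector.

\subsection{Necessity}

We treat the left-moving sector. The other follows from $\s\to-\s$, $B\to-B$, which exchanges $u_+$ with $u_-$, exchanges $\nabla^+$ with $\nabla^-$, and transposes $\beta$. By the previous subsection we may omit the last term of (\ref{omega}).

Denote the quantities belonging to $a=(e^{im\s},0)$ by $\delta_m$ and $C_m$. We will use (\ref{closes}) only for the commutators of $\tilde L_0$ with $\tilde L_1$ and $\tilde L_2$:
\begin{equation}
(\delta_0+im)C_m-\delta_mC_0+\frac{im}{2}\,\cO_m=z_m+T_{c_m},\qquad m=1,2 .
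\label{two}
\end{equation}
We expand these two equations to second order around the point-like string at an arbitrary $x_0\in M$. Below, $O(r)$ denotes terms that vanish to order $r$ there.

\paragraph{Adapted variables.}
Choose coordinates centred at $x_0$. Choose frames $e^\pm_\mu$ that equal $\del_\mu$ at $x_0$ and satisfy $\nabla^\pm e^\pm_\mu=0$ there. Put
\begin{equation}
u_+=J^\mu e^+_\mu,\quad u_-=\bar J^\mu e^-_\mu,\quad
J_k=\oint e^{ik\s}J,\quad \bar J_k=\oint e^{ik\s}\bar J,\quad q^\mu=\oint X^\mu .
\end{equation}
The map $(X,P)\mapsto(q,\,J_k,\,\bar J_{k\neq0})$ has an invertible differential at the base point. Every smooth function therefore has a unique second order Taylor polynomial in these variables. The omitted mode is $\bar J_0=J_0+O(2)$.

In the chosen frames the connection forms vanish at $x_0$. In (\ref{chiraleom}) they multiply two further small factors. Hence
\begin{equation}
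\delta_mJ_k=-ikJ_{k+m}+O(3),\qquad \delta_m\bar J_k=O(3),\qquad \delta_mq=J_m+O(2).
\label{linear}
\end{equation}

\paragraph{First order.}
Both $\cO_m$ and $T_{c_m}$ are $O(2)$. The coefficient of $q$ in (\ref{two}) gives $\del C_m/\del q=0$ at the base point. The coefficient of $J_m$ gives $\del C_0/\del q=0$, because $\delta_0+im$ annihilates $J_m$ and $\delta_m$ annihilates $J_0$. So the quadratic terms of $\delta_mq$ do not contribute at the next order, and we may use the linear part of (\ref{linear}) there.

\paragraph{Two one-forms on $M$.}
For $x\in M$ and $e\in T_xM$, let $w^{(m)}(e)$ be the derivative of $C_m$ at the point-like string $x$ in the complex direction
\begin{equation}
\delta X=\frac im\,e^{-im\s}\,e,\qquad \delta P=e^{-im\s}\,e .
\end{equation}
This defines smooth complex one-forms $w^{(1)}$ and $w^{(2)}$ on all of $M$, independently of $x_0$. For $e=e^+_\mu(x)$, this direction changes $J^\mu_m$ at unit rate and leaves our other variables fixed. Differentiating in $x$ therefore gives, at $x_0$,
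\begin{equation}
\frac{\del^2C_m}{\del q^\nu\,\del J_m^\mu}=\nabla^+_\nu w^{(m)}_\mu .
\label{w}
\end{equation}

\paragraph{Second order.}
Define at the base point
\begin{equation}
\Lambda^{(0)}_{\nu\mu}=-\frac{\del^2C_0}{\del J_0^\nu\,\del q^\mu},\qquad
\Lambda^{(k)}_{\nu\mu}=ik\,\frac{\del^2C_0}{\del J_{-k}^\nu\,\del J_k^\mu}\quad(k\geq1).
\end{equation}
We compute the coefficient of $J^\nu_{-k}J^\mu_{k+m}$, for $k\geq0$, in each term of (\ref{two}).
\begin{itemize}
\item The operator $\delta_0+im$ annihilates this monomial. It produces the monomial only from $q^\nu J^\mu_m$, and only for $k=0$. By (\ref{w}), the first term contributes $\delta_{k,0}\nabla^+_\nu w^{(m)}_\mu$.
\item The operator $\delta_m$ produces it from $J^\nu_{-k-m}J^\mu_{k+m}$, and also from $J^\nu_{-k}J^\mu_k$ if $k\geq1$ or from $J_0^\nu q^\mu$ if $k=0$. Its coefficient in $\delta_mC_0$ is $\Lambda^{(k+m)}_{\nu\mu}-\Lambda^{(k)}_{\nu\mu}$.
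\item We have $\cO_m=\beta_{\mu\nu}\sum_lJ^\mu_{m-l}\bar J^\nu_l+O(3)$. Only $l=0$ contributes, and it gives $\delta_{k,0}\beta_{\mu\nu}$.
\item To second order, $T_{c_m}=\oint(c_+J^2+c_-\bar J^2)$, where $c_\pm(\s)$ are the components of $c_m$ at the base point. This contributes $\kappa_mG_{\mu\nu}$, where $\kappa_m=2\oint c_+e^{-im\s}$ does not depend on $k$.
\end{itemize}
We arrive at the equations
\begin{equation}
{\cal E}(m,k):\qquad
\delta_{k,0}\Big(\nabla^+_\nu w^{(m)}_\mu+\frac{im}{2}\beta_{\mu\nu}\Big)-\Lambda^{(k+m)}_{\nu\mu}+\Lambda^{(k)}_{\nu\mu}=\kappa_mG_{\mu\nu}.
\end{equation}
All the $\Lambda$'s cancel in the combination ${\cal E}(2,k)-{\cal E}(1,k)-{\cal E}(1,k+1)$. For $k=1$ it gives $\kappa_2=2\kappa_1$. For $k=0$ it then gives
\begin{equation}
\nabla^+_\nu\big(w^{(2)}-w^{(1)}\big)_\mu+\frac i2\,\beta_{\mu\nu}=0 .
\end{equation}
The point $x_0$ was arbitrary. Taking the imaginary part yields (\ref{left}) on all of $M$, with $v^+={\rm Im}\,(w^{(2)}-w^{(1)})$.

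\paragraph{The central charge.}
Evaluate (\ref{closes}) at a point-like string. There $\cO$, all the $T_a$ and all the variations $\delta_a$ vanish, so
\begin{equation}
z(a,b)=\frac D{12}\oint f_+g_+'''+C_{[a,b]}(x_0,0).
\end{equation}
The last term is absorbed by shifting the generators by constants. The central charge is therefore $D$. This completes the proof of Theorem \ref{t:closure}.

\end{document}
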